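\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Doubly solvable knots which are not doubly slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

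\begin{abstract}
We ask whether double sliceness is determined by its solvable approximations, and show that it is not. The main theorem produces infinitely many smoothly slice knots which lie in every term of T.~Kim's bi-filtration, the doubly slice counterpart of the Cochran--Orr--Teichner filtration, and yet are not topologically doubly slice. Each is a cross-section of a 2-knot with trivial Alexander module. The obstruction comes from the zero surgery. We prove that certain loops of $\SU$ representations would have to extend over the two sides of any embedding into $S^1\times S^3$ that is onto on first homology.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{topologically doubly slice} if it is the equatorial cross-section of an unknotted, locally flat 2-sphere in $S^4$. Fox asked which knots have this property \cite{Fox}. Sumners showed that they have hyperbolic Seifert forms \cite{Sum}, and finer obstructions have since been drawn from Casson--Gordon invariants \cite{GL}, eta invariants \cite{Fri}, twisted Alexander polynomials \cite{LM} and $L^2$-signatures \cite{Kim,CK,OP}. These arguments use the unknottedness of the sphere through its homological consequences, such as the vanishing of its Alexander module.

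Following Cochran, Orr and Teichner \cite{COT}, Kim organized the solvable approximations to double sliceness into a bi-filtration \cite{Kim}. He defined what it means for a knot to be \emph{$(h,h')$-solvable} (see Definition~\ref{def:solv}), showed that doubly slice knots are $(h,h')$-solvable for all $h$ and $h'$, and proved that the bi-filtration does not stabilize. It is natural to ask whether it is complete. We show that it is not.

\begin{thm}\label{thm:main}
For each odd prime $p$ there is a smoothly slice knot $K_p$ such that:
\begin{enumerate}[(i)]
\item $K_p$ is a cross-section of a smooth 2-knot in $S^4$ with trivial Alexander module;
\item $K_p$ is $(h,h')$-solvable for all $h$ and $h'$; and
\item $K_p$ is not topologically doubly slice.
\end{enumerate}
More generally, $K_p\# J$ is not topologically doubly slice for any knot $J$ whose Alexander polynomial does not vanish at $e^{\pi\qi/p}$.
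\end{thm}

The Alexander polynomial of $K_p$ is the square of the cyclotomic polynomial $\Phi_{2p}$, and the terms of the bi-filtration are closed under connected sum \cite[Proposition~2.6]{Kim}. Hence we obtain the following.

\begin{cor}
Every non-empty connected sum of distinct knots $K_p$ lies in the intersection of Kim's bi-filtration, and none is topologically doubly slice.
\end{cor}

\begin{exam}
The knot $K_3$ is obtained from the square knot by twisting along two unknotted curves. It is a cross-section of a 2-knot with group $\Z\times \mathrm{SL}_2(\mathbb{F}_5)$. Every finite cyclic branched cover of $K_3$ embeds smoothly in a homology 4-sphere, namely the corresponding branched cover of this 2-knot.
\end{exam}

As far as we know, these are the first knots satisfying (i) or (ii) which have been shown not to be topologically doubly slice. The closest earlier work is in the smooth category. Building on an idea of Donald and a theorem of Taubes \cite{Tau}, McDonald found knots whose double branched covers embed smoothly in a homology 4-sphere but not in $S^4$ \cite{McD}. Those covers are homology spheres, so they do embed topologically \cite{FQ}. From McDonald we borrow the idea of performing surgeries of a single sign, so that a definite cobordism controls $\SU$ representations. Our proof uses no gauge theory.

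\subsection{Embedding zero surgeries}
If $K$ is doubly slice, then surgery on the unknotted sphere embeds $S^3_0(K)$ in $S^1\times S^3$. McCoy and McDonald asked whether a 3-manifold can embed in a homology $S^1\times S^3$, with a surjection on first homology, without having such an embedding in $S^1\times S^3$ itself \cite[Question~1]{MM}. The Alexander module already gives examples, such as the zero surgery on the stevedore knot. Our obstruction shows that the difference persists when the ambient manifold has the homology of $S^1\times S^3$ with $\Z[\Z]$ coefficients.

\begin{thm}\label{thm:embedding}
Let $J$ be a knot whose Alexander polynomial does not vanish at $e^{\pi\qi/p}$. Then $S^3_0(K_p\# J)$ has no locally flat embedding in $S^1\times S^3$ inducing a surjection on first homology.

However, $S^3_0(K_p)$ embeds smoothly, with an isomorphism on first homology, in a homology $S^1\times S^3$ whose infinite cyclic cover has the homology of $S^3$.
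\end{thm}

Here is the idea. The two evident slice disks for $K_p$ determine two loops of $\SU$ representations of the zero surgery. Both start at the same abelian representation, and they meet again at a non-abelian one. Given a hypothetical embedding in $S^1\times S^3$, a Chern--Simons argument shows that the Taylor series of one loop extends over one side, and that of the other loop over the other side. Up to this point only solvable quotients are involved. A mod $2$ degree argument, in the spirit of Gerstenhaber and Rothaus \cite{GR}, then shows that the whole loops extend. Their second meeting point gives a non-abelian representation of $\Z$.

The order-by-order lifting resembles both Stallings' theorem \cite{Sta} and the deformation theory of reducible knot group representations in \cite{FK,HPS}. For another use of \cite{GR} in dimension four, see \cite{DLVW}.

\subsection{Structure}
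The knots are built in Section~\ref{sec:construct}. Section~\ref{sec:solvable} proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:embedding}. Section~\ref{sec:reps} contains two general lemmas on extending representations, and Section~\ref{sec:embed} applies them to prove Theorem~\ref{thm:embedding}. We end with some questions.

\section{Constructing the knots}\label{sec:construct}

Fix an odd prime $p$ and set $n=p+2$. Let $T$ be the $(2,p)$ torus knot, with exterior $E$ and group
\[
G_T=\langle x,y\mid x^2=y^p\rangle .
\]
The element $\mu=xy^{-(p-1)/2}$ is a meridian. Write $\Lambda=\Z[\Z]$. The Alexander module of $T$ is $A=\Lambda/(\Phi_{2p})$. It is generated by $a=[x,y]$, since $a$ normally generates the commutator subgroup.

\subsection{Two slice disks}
View $E$ as the exterior of a knotted arc $\tau\subset B^3$. Then $D_1=\tau\times I\subset B^3\times I$ is a slice disk for $K_0=T\#-T$, with exterior $E\times I$. The group of $K_0$ is an amalgam $G_T*_{\langle\mu\rangle}\bar G_T$, where $\bar G_T=\{\bar g\mid g\in G_T\}$ is a second copy of $G_T$.

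Let $\psi$ be the diffeomorphism of $(S^3,K_0)$ which gives one side of the summing sphere $n$ full turns about the axis through the two points where $K_0$ meets the sphere. We choose the direction so that $\psi_*(g)=g$ and $\psi_*(\bar g)=\mu^{-n}\bar g\mu^{n}$. Reparametrizing the boundary of $(B^4,D_1)$ by $\psi$ gives a second slice disk $D_2$. The inclusions into the two disk exteriors induce surjections $\phi_1$ and $\phi_2$ onto $G_T$, with
\[
\phi_1(g)=\phi_2(g)=g,\qquad \phi_1(\bar g)=g,\qquad \phi_2(\bar g)=\mu^ng\mu^{-n}.
\]
Their pushout is the group $Q$ obtained from $G_T$ by making $\mu^n$ central. This is the group of the $n$-twist spin of $T$, so its commutator subgroup $Q'$ is the fundamental group of the Brieskorn sphere $\Sigma(2,p,n)$ \cite{Zee}. Since $2$, $p$ and $n$ are pairwise coprime, $Q'$ is finitely generated and perfect.

We will use the elements
\[
v=a\,\bar a^{-1}\in\ker\phi_1\qquad\text{and}\qquad u=\psi_*(v)=a\,\mu^{-n}\bar a^{-1}\mu^{n}\in\ker\phi_2 .
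\]
Both lie in the commutator subgroup of the group of $K_0$.

\subsection{The surgery curves}

\begin{lem}\label{lem:curves}
There are disjoint punctured tori $P_1,P_2\subset S^3\setminus K_0$, with boundaries $c_1,c_2$, such that:
\begin{enumerate}[(i)]
\item for suitable base paths, the cores of $P_1$ represent $u$ and $v$, and the cores of $P_2$ represent $u$ and $\mu v\mu^{-1}$;
\item $c_1\cup c_2$ is an unlink in $S^3$; and
\item for each $i\in\{1,2\}$, the link $c_1\cup c_2$ bounds disjoint disks in $B^4\setminus D_i$ which form a boundary parallel system in $B^4$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $a$ by a proper arc $\alpha_1\subset B^3\setminus\tau$ with both ends near the base point. After changing crossings of $\alpha_1$ with itself, we may assume that it is unknotted in $B^3$. Let $\alpha_2$ be a parallel copy. The disks $\alpha_j\times I$ miss $D_1$ and are boundary parallel in $B^4$. Their boundaries $v_1\cup v_2$ form an unlink whose components represent $v$. Likewise the unlink $u_1\cup u_2=\psi(v_1\cup v_2)$ bounds boundary parallel disks missing $D_2$, and its components represent $u$.

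A crossing change between the $u_j$ and the $v_j$ is realized by an isotopy of $u_1\cup u_2$ in $S^3\setminus K_0$. So we may assume that the four curves form an unlink in $S^3$. Join $u_j$ to $v_j$ by an arc, in the homotopy class required for (i). Changing crossings of these arcs with one another and with the four curves, away from $K_0$, makes the resulting graph trivial in $S^3$.

Now contract the arcs. This leaves two trivial wedges of circles in disjoint balls. Each is the spine of a punctured Heegaard torus $P_j$ of $S^3$, which we take thin enough to miss $K_0$. The cores have surface framing zero. Moreover $v_1\cup v_2$ bounds disjoint compressing disks for $P_1\cup P_2$ in $S^3$, as does $u_1\cup u_2$. This gives (i) and (ii).

For (iii) with $i=1$, push $P_1\cup P_2$ slightly into $B^4$ and compress it along the disks $\alpha_j\times I$. The resulting disks miss $D_1$. Any two boundary parallel disk systems with the same boundary are isotopic rel boundary \cite{Liv}. Thus, forgetting $D_1$, we could equally well have compressed along push-ins of the compressing disks in $S^3$. It follows that the resulting disks are boundary parallel. The case $i=2$ is the same, using the curves $u_j$.
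\end{proof}

Performing $+1$ surgery on both $c_1$ and $c_2$ returns $S^3$. We define $K_p$ to be the image of $K_0$.

\begin{prop}\label{prop:section}
The knot $K_p$ bounds two smooth slice disks in $B^4$ whose exteriors $V_1$ and $V_2$ are homotopy equivalent to $E$. Their union is a 2-knot in $S^4$ with group $Q$, and each map $\pi_1(V_i)\to Q$ is onto.
\end{prop}

\begin{proof}
Fix $i$. Neighbourhoods of the disks in Lemma~\ref{lem:curves}(iii) are 2-handles of $B^4$, having those disks as cocores. Remove these handles and reattach them with their framings changed by one. For the appropriate sign, this changes the boundary by $+1$ surgery on $c_1$ and $c_2$. As the disks are boundary parallel, the 2-handles are attached to a genus two handlebody in cancelling position. The result is therefore again a 4-ball, in which $D_i$ is a slice disk for $K_p$.

Changing framings does not affect homotopy type. So $V_i\simeq E$, and the map from $\pi_1(S^3\setminus(K_0\cup c_1\cup c_2))$ to $\pi_1(V_i)$ is still the one induced by $\phi_i$. The former group surjects onto the groups of both $K_0$ and $K_p$. Hence the union of the two disks has group $Q$, by van Kampen's theorem. The union of the two 4-balls is $S^4$, by Cerf's theorem \cite{Cer}.
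\end{proof}

\subsection{A definite cobordism}\label{sec:cob}
Let $J$ be any knot, tied into $K_0$ near the base point, and put
\[
Y_0=S^3_0(K_0\# J),\quad Y=S^3_0(K_p\# J),\quad G_0=\pi_1(Y_0),\quad G=\pi_1(Y).
\]
Let $W$ be the cobordism from $Y_0$ to $Y$ given by attaching $+1$-framed 2-handles along $c_1$ and $c_2$, and let $\Pi=\pi_1(W)$. Capping off $P_j$ with the core of its handle gives disjoint tori $S_1,S_2\subset W$ of self-intersection $+1$.

The maps $\phi_i$ extend to $G_0$, by abelianizing the group of $J$. They kill $c_1$ and $c_2$, so they factor through $\Pi$. We may therefore also regard them as homomorphisms $G\to G_T$.

\begin{lem}\label{lem:W}
Let $N$ be a $\Pi$-module on which the commutator subgroup acts trivially.
\begin{enumerate}[(i)]
\item The inclusions of $Y_0$ and $Y$ into $W$ induce isomorphisms on $H_1(-;N)$. They also identify the groups of cocycles $Z^1(G_0;N)$, $Z^1(\Pi;N)$ and $Z^1(G;N)$.
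\item $H_2(W;N)=H_2(Y_0;N)\oplus(S_1\otimes N)\oplus(S_2\otimes N)$.
\item $H_2(Y_0;\R)$ and $H_2(Y;\R)$ have the same image in $H_2(W;\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient system is trivial on $P_j$. So the attaching circles bound with coefficients in $N$, and every cocycle vanishes on them. The same holds when $W$ is turned upside down, since the dual attaching circles are isotopic in $Y$ to the push-offs of the $c_j$ into $P_j$. This gives (i) and (ii). In (iii), both images are the one-dimensional radical of the intersection form.
\end{proof}

Taking $J$ trivial and $N=\Lambda$ shows that $K_p$ has Alexander module $A\oplus A$.

\section{Double slicing for the knots $K_p$}\label{sec:solvable}

Let $M$ be the zero surgery on a knot and let $h\ge0$ be an integer. An \emph{$(h)$-solution} is a compact spin 4-manifold $V$ with boundary $M$ which satisfies two conditions \cite{COT}. First, $H_1(M)\to H_1(V)$ is an isomorphism. Second, the cover of $V$ corresponding to the derived subgroup $\pi_1(V)^{(h)}$ carries second homology classes $\ell_i$ and $d_i$ which project to a basis of $H_2(V)$, such that the equivariant intersection and self-intersection forms vanish on the $\ell_i$, and $\ell_i\cdot d_j=\delta_{ij}$ equivariantly. There is a similar definition for half-integers, and every solution is also a solution at all lower levels.

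\begin{defn}[{\cite[Definition~2.1]{Kim}}]\label{def:solv}
A knot is \emph{$(h,h')$-solvable} if its zero surgery bounds an $(h)$-solution and an $(h')$-solution whose union has fundamental group $\Z$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Q'$ is perfect, Proposition~\ref{prop:section} gives (i) and shows that $K_p$ is smoothly slice.

For (ii), fix an integer $h$. The derived subgroup $\pi_1(V_1)^{(h+1)}$ maps onto $Q^{(h+1)}=Q'$. Choose finitely many loops $\gamma_i$ in the interior of $V_1$ which lie in this subgroup and whose images generate $Q'$. Perform surgery on them, with framings compatible with a spin structure, to obtain $V_1'$.

The belt spheres $\ell_i$ are disjoint and have trivial normal bundles. A push-off of $\gamma_i$ bounds a singular surface, missing all the loops, whose fundamental group lies in $\pi_1(V_1)^{(h)}$. Capping this off with the surgery disk gives a class $d_i$ in the $h$-th derived cover which is dual to $\ell_i$. Thus $V_1'$ is an $(h)$-solution. The slice disk exterior $V_2$ is a solution at every level, and $\pi_1(V_1'\cup V_2)=Q/Q'=\Z$. This proves (ii).

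Finally, suppose that $K_p\# J$ is a cross-section of an unknotted sphere. Surgery on the sphere yields $S^1\times S^3$, divided into two slice disk exteriors by $S^3_0(K_p\# J)$. This embedding induces an isomorphism on first homology, contrary to Theorem~\ref{thm:embedding}.
\end{proof}

\section{Extending representations}\label{sec:reps}

We identify $\SU$ with the unit quaternions and its Lie algebra $\g$ with the imaginary quaternions, with the Euclidean inner product. Let $\G$ be the group of elements of norm one in $\HH[[t]]$, and let $\G_k$ be its image in $\HH[t]/(t^{k+1})$. A homomorphism to $\G$ is a \emph{formal representation}, and a homomorphism to $\G_k$ is a representation of \emph{order $k$}. The constant term $\sigma_0$ of either is an $\SU$ representation, and makes $\g$ into a module by conjugation. A formal representation can be written $\sigma=(1+t\xi+\cdots)\sigma_0$, and we call $\xi$ its \emph{tangent cocycle}.

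We recall some standard obstruction theory; compare \cite{Gol,HPS}. The kernel of $\G_{k}\to\G_{k-1}$ is $1+t^k\g$. So a representation $f$ of a group $\Gamma$ of order $k-1$ lifts to order $k$ if and only if a class $o(f)\in H^2(\Gamma;\g)$ vanishes. If $f'$ is one lift, then the others are $(1+t^k\delta)f'$ for $\delta\in Z^1(\Gamma;\g)$. Write $[\xi\cup\delta]$ for the class of the cocycle $(g,g')\mapsto[\xi(g),g\cdot\delta(g')]$. If $\sigma$ is a formal representation with tangent cocycle $\xi$, then expanding the failure of $\exp(t^k\delta)\sigma$ to be multiplicative gives
\begin{equation}\label{eq:obs}
\begin{aligned}
o\big((1+t\delta)\sigma_0 \bmod t^2\big)&=\tfrac12[\delta\cup\delta],\\
o\big((1+t^k\delta)\sigma \bmod t^{k+1}\big)&=[\xi\cup\delta]\qquad\text{for }k\ge2.
\end{aligned}
\end{equation}

\subsection{The square of the obstruction}
The first lemma is a formal version of the fact that the Chern--Simons invariant is constant along a path of flat connections \cite{KK}.

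\begin{lem}\label{lem:CS}
Let $Z$ be a compact oriented topological 4-manifold with connected boundary. Let $f\colon\pi_1(Z)\to\G_k$ be a representation whose restriction to the boundary lifts to $\tilde f\colon\pi_1(\partial Z)\to\G$. Let $e\in H^2(Z,\partial Z;\g)$ be the obstruction to lifting $f$ to order $k+1$ in agreement with $\tilde f$ on the boundary. Then $\langle e\cup e,[Z]\rangle=0$.
\end{lem}

\begin{proof}
By Thom's theorem \cite{Tho}, some smooth compact oriented 4-manifold admits a map of pairs to $(Z,\partial Z)$ of non-zero degree. The class $e$ is natural under pulling back flat bundles. So it suffices to prove the statement for flat bundles over a smooth $Z$, where the boundary need not be connected.

Put $N=2k+2$. The kernels of $\G_N\to\G_k$ and $\G_N\to\SU$ are contractible Lie groups. Hence the flat $\G_k$-bundle on $Z$ lifts to a $\G_N$-bundle, extending the flat $\G_N$-bundle given by $\tilde f$ near the boundary, and this bundle has a smooth reduction to $\SU$. By a partition of unity, it has a connection which induces the flat $\G_k$-connection everywhere and equals the flat $\G_N$-connection near $\partial Z$. In terms of the reduction, this connection is a polynomial family of $\SU$-connections
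\[
B(t)=B_0+tB_1+\dots+t^NB_N,
\]
with $B_0$ flat. The curvature $F(t)$ of $B(t)$ is divisible by $t^{k+1}$ on $Z$, and by $t^{N+1}$ near $\partial Z$.

By the Bianchi identity, the coefficient $F_{k+1}$ of $t^{k+1}$ is a closed 2-form with values in the flat bundle $\g$. Its integral over a 2-cell is, up to sign, the coefficient of $t^{k+1}$ in the holonomy around that cell. So it represents $\pm e$. Finally, Stokes' theorem gives
\[
\frac{d}{dt}\int_Z\langle F\wedge F\rangle=2\int_{\partial Z}\langle\dot B\wedge F\rangle\equiv0\pmod{t^{N+1}}.
\]
Hence the coefficient of $t^{N}$ in $\int_Z\langle F\wedge F\rangle$ vanishes. This coefficient is $\int_Z\langle F_{k+1}\wedge F_{k+1}\rangle$.
\end{proof}

\subsection{From Taylor series to loops}
An \emph{algebraic loop} of representations of a group $H$ is a family $\sigma_t\colon H\to\SU$, for $t\in\R/2\pi\Z$, such that each $\sigma_t(g)$ is a polynomial in $\cos t$ and $\sin t$. Its Taylor series at $t=0$ is a formal representation.

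\begin{lem}\label{lem:loop}
Let $H\to\Gamma$ be a homomorphism of finitely presented groups, and let $\sigma_t$ be an algebraic loop of representations of $H$. Suppose that:
\begin{enumerate}[(i)]
\item $\sigma_0$ has exactly one extension $f_0\colon\Gamma\to\SU$;
\item the only cocycle in $Z^1(\Gamma;\g)$ which vanishes on $H$ is zero; and
\item the Taylor series of $\sigma_t$ extends to a formal representation of $\Gamma$.
\end{enumerate}
Then every $\sigma_t$ extends to $\Gamma$.
\end{lem}

\begin{proof}
Choose $m$ generators for $\Gamma$. The pairs $(t,f)$ such that $f$ is a representation of $\Gamma$ extending $\sigma_t$ form a compact real algebraic set $\mathcal Z\subset S^1\times\SU^m$. It is cut out by the relators of $\Gamma$, together with one equation for each generator of $H$.

By (ii), the derivative of these equations with respect to $f$ is injective at $(0,f_0)$. In local analytic coordinates we can therefore select $3m$ scalar equations whose derivative is invertible. The implicit function theorem gives an analytic solution $f(t)$ of the selected equations. It is the only solution near $(0,f_0)$, and its Taylor series is the only formal solution with constant term $f_0$. By (iii), this Taylor series solves all the equations. As $f(t)$ is analytic, so does $f(t)$.

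Thus $\mathcal Z$ is the graph of $f(t)$ near $(0,f_0)$. By (i) and compactness, this graph is all of $\mathcal Z$ over a small interval about $0$. Let $C\subset\mathcal Z$ be the real Zariski closure of this semialgebraic arc. Then $C$ is a compact real algebraic set of dimension one. Such a set is a finite graph in which every vertex has even valence, so it carries a fundamental class modulo $2$ \cite[Chapter~11]{BCR}. The projection $C\to S^1$ is a homeomorphism over an interval. It therefore has degree one modulo $2$, and is onto.
\end{proof}

\section{Zero surgeries and embeddings}\label{sec:embed}

We return to the notation of Section~\ref{sec:cob}. Put $\omega=e^{\pi\qi/p}$, and assume throughout that the Alexander polynomial of $J$ does not vanish at $\omega$.

\subsection{The representations}
Define an algebraic loop of representations of $G_T$ by
\[
\sigma_t(x)=\qi,\qquad \sigma_t(y)=\cos\frac\pi p+(\qi\cos t+\qj\sin t)\sin\frac\pi p .
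\]
These are representations since $\sigma_t(x)^2=\sigma_t(y)^p=-1$, and they are non-abelian whenever $\sin t\ne0$. We write $\sigma$ for the Taylor series at $t=0$. The representation $\sigma_0$ is abelian, with $\sigma_0(\mu)=e^{\pi\qi/2p}$. We use the same symbol for the corresponding abelian representation of any group whose first homology is freely generated by $\mu$.

\begin{lem}\label{lem:meet}
There is a $t_0$ for which $\sigma_{t_0}\circ\phi_1=\sigma_{t_0}\circ\phi_2$, and this representation is non-abelian.
\end{lem}

\begin{proof}
The real part of $\sigma_t(\mu)$ is $\cos\frac{\pi}{2p}\cos t$. Since $\frac{\pi}{2p}<\frac{(n-1)\pi}{2n}<\frac\pi2$, it equals $\cos\frac{(n-1)\pi}{2n}$ for some $t_0\in(0,\pi)$. As $n$ is odd, $\sigma_{t_0}(\mu)^n=\pm1$, which is central.
\end{proof}

As a module via $\sigma_0$, the Lie algebra splits as $\g=\R\qi\oplus\C\qj=\R\oplus\C_\omega$, where $\mu$ acts on $\C_\omega$ as multiplication by $\omega$. For $\zeta,\zeta'\in\C_\omega$ we have
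\begin{equation}\label{eq:bracket}
[\zeta,\zeta']=2\im(\bar\zeta\zeta')\,\qi .
\end{equation}

Restriction to the commutator subgroup identifies $H^1(Y_0;\C_\omega)$ with the space of $\Lambda$-homomorphisms from the Alexander module of $K_0\#J$ to $\C_\omega$. The summand coming from $J$ contributes nothing, by our assumption. Using Lemma~\ref{lem:W}, we get
\[
H^1(Y;\g)=H^1(Y_0;\g)=\R\oplus\C^2 .
\]
The real coordinate of a cocycle $\xi$ is the $\R$-component of $\xi(\mu)$, and the complex coordinates are $(z,w)=(\xi(a),\xi(\bar a))$. In these terms
\begin{equation}\label{eq:uv}
\xi(v)=z-w,\qquad \xi(\mu v\mu^{-1})=\omega(z-w),\qquad \xi(u)=z-\omega^{-n}w .
\end{equation}
Note that $\omega^n=-\omega^2\neq1$.

The tangent cocycle $\xi_0$ of $\sigma$ has $\xi_0(x)=0$ and $0\ne\xi_0(y)\in\C_\omega$. So it takes values in $\C_\omega$, and $z_0:=\xi_0(a)=-2\xi_0(y)$ is non-zero.

We next deform $\sigma$ by bending. Write $\sigma(\mu)=e^{\alpha m}$, where $\alpha\in\R[[t]]$ and $m\in\g[[t]]$ is a unit vector with constant term $\qi$. For $\theta\in\R[[t]]$, define $\sigma^\theta\colon G_0\to\G$ by
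\[
\sigma^\theta(g)=\sigma(g),\qquad\sigma^\theta(\bar g)=e^{\theta m}\sigma(g)e^{-\theta m},
\]
and by the abelian representation with meridian $\sigma(\mu)$ on the group of $J$. This is well defined because $m$ commutes with the images of the meridian and longitude of $T$. Observe that
\[
\sigma\circ\phi_i=\sigma^{\theta_i},\qquad\text{where }\theta_1=0\text{ and }\theta_2=n\alpha .
\]

\begin{lem}\label{lem:bend}
The formal representation $\sigma^\theta$ has constant term $\sigma_0$. Its tangent cocycle has real coordinate $0$ and complex coordinates $(z_0,w_0)$, where $w_0=e^{2\theta(0)\qi}z_0$. For $k\ge2$ and $\varepsilon\in\R$,
\[
\sigma^{\theta+\varepsilon t^{k-1}}\equiv(1+t^k\delta_\varepsilon)\,\sigma^\theta\pmod{t^{k+1}},
\]
where $\delta_\varepsilon$ is a cocycle with real coordinate $0$ and complex coordinates $(0,2\qi\varepsilon w_0)$.
\end{lem}

\begin{proof}
Conjugation by $e^{\theta(0)\qi}$ fixes $\sigma_0$ and multiplies $\C_\omega$ by $e^{2\theta(0)\qi}$. This gives the first two claims. Each $\sigma^\theta(\bar g)$ commutes with $m$ modulo $t$, so conjugating it by $e^{\varepsilon t^{k-1}m}$ leaves it unchanged modulo $t^k$. The values on $\mu$ and $a$ do not change at all. The value on $\bar a$ changes by $\varepsilon t^k[\qi,w_0\qj]=2\qi\varepsilon w_0\qj\,t^k$ modulo $t^{k+1}$.
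\end{proof}

\begin{lem}\label{lem:cup}
There is a constant $\kappa\ne0$ with the following property. If $\xi$ and $\xi'$ have complex coordinates $(z,w)$ and $(z',w')$, then the $\R$-component of $[\xi\cup\xi']$ evaluates on a generator of $H_2(Y_0)$ to
\[
\kappa\big(\re(\bar zz')-\re(\bar ww')\big).
\]
\end{lem}

\begin{proof}
The generator is represented by $\Sigma\#-\Sigma\#\Sigma_J$, where $\Sigma$ is the closed-up fiber of $T$ and $\Sigma_J$ is a closed-up Seifert surface for $J$. The coefficient system is trivial on this surface. Let $\chi\in H^1(\Sigma;\C)$ be the $\Lambda$-homomorphism $H_1(\Sigma)=A\to\C_\omega$ with $\chi(a)=1$. Then $\xi$ restricts to $z\chi$, $w\chi$ and $0$ on the three summands.

The number $\langle\bar\chi\cup\chi,[\Sigma]\rangle$ is purely imaginary. It is non-zero, because the intersection form is non-singular and invariant under the monodromy, and $\chi$ is an eigenvector for a simple eigenvalue of modulus one. The formula now follows from \eqref{eq:bracket}.
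\end{proof}

\subsection{Homological properties of an embedding}
From now until the end of Section~\ref{sec:formal}, suppose that $Y$ is embedded locally flatly in $X=S^1\times S^3$, and that $H_1(Y)\to H_1(X)$ is onto. Then $\mu$ generates $\pi_1(X)$. Every loop in $X$ is homologous to a loop in $Y$, and so has zero intersection number with $Y$. Hence $Y$ separates $X$ into two pieces $U_1$ and $U_2$. Let $\Gamma_i=\pi_1(U_i)$. We regard $\sigma_0$ as a representation of $\pi_1(X)$, and hence of each $\Gamma_i$.

\begin{lem}\label{lem:U}
The following hold for $i=1,2$.
\begin{enumerate}[(i)]
\item The image of $H^1(U_i;\g)$ in $H^1(Y;\g)$ is $\R\oplus L_i$, where $L_1$ and $L_2$ are complex subspaces with $L_1\oplus L_2=\C^2$.
\item $H_2(U_i;\R)=0$.
\item $H^2(U_i;\g)\to H^2(Y;\g)$ is injective. Equivalently, $H_2(Y;\g)\to H_2(U_i;\g)$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^*(X;\C_\omega)=0$, so the Mayer--Vietoris sequence gives an isomorphism
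\[
H^*(U_1;\C_\omega)\oplus H^*(U_2;\C_\omega)\cong H^*(Y;\C_\omega).
\]
With real coefficients, $H^1(X)\to H^1(Y)$ is an isomorphism, so $H^1(U_i)\to H^1(Y)$ is onto. The connecting map $H^2(Y)\to H^3(X)$ is Poincar\'e dual to $H_1(Y)\to H_1(X)$, so it is injective. Since $H^2(X)=0$, it follows that $H^2(U_i;\R)=0$.
\end{proof}

Coboundaries on $G$ extend to $\Gamma_i$. So \emph{every} cocycle on $G$ whose class lies in $\R\oplus L_i$ is the restriction of a cocycle on $\Gamma_i$.

The next proposition is where the common sign of the surgeries is used. Let $Z_i=W\cup_YU_i$, oriented compatibly with $W$. Its boundary is $Y_0$.

\begin{prop}\label{prop:positive}
Let $f\colon\pi_1(Z_i)\to\G_k$ be a representation with constant term $\sigma_0$.
\begin{enumerate}[(i)]
\item The $\R$-component of $o(f|_{G_0})$ vanishes on $H_2(Y_0)$.
\item If $f|_{G_0}$ lifts to $\tilde f\colon G_0\to\G$, then $\tilde f(c_j)\equiv1\pmod{t^{k+2}}$ for $j=1,2$.
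\end{enumerate}
\end{prop}

\begin{proof}
The map $H_2(Y_0;\R)\to H_2(Z_i;\R)$ is zero, by Lemmas~\ref{lem:W}(iii) and~\ref{lem:U}(ii). The class $o(f|_{G_0})$ is restricted from $Z_i$, so (i) follows.

For (ii), take coefficients in $\g$. Since $H_1(Y)\to H_1(W)$ is injective, $H_2(Z_i)$ is spanned by the images of $H_2(W)$ and $H_2(U_i)$. By Lemma~\ref{lem:U}(iii), the first of these suffices. Thus, by Lemma~\ref{lem:W}(ii), the Poincar\'e dual of the class $e$ of Lemma~\ref{lem:CS} has the form
\[
x_0+S_1\otimes\eta_1+S_2\otimes\eta_2,
\]
where $x_0$ comes from $\partial Z_i$ and $\eta_1,\eta_2\in\g$. The tori $S_j$ are disjoint and have self-intersection $+1$. Therefore
\[
0=\langle e\cup e,[Z_i]\rangle=|\eta_1|^2+|\eta_2|^2 .
\]
So $\eta_j=0$, and $e$ vanishes on $S_j\otimes\g$. But $S_j$ is the union of $P_j\subset\partial Z_i$ and the core of a 2-handle attached along $c_j$. Up to sign, the value of $e$ on this core is the coefficient of $t^{k+1}$ in $\tilde f(c_j)$. The lower coefficients agree with those of $f(c_j)=1$.
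\end{proof}

We record how part (ii) will be applied. Suppose that
\[
\tilde f(u)=1+t^r\zeta+\cdots\quad\text{and}\quad\tilde f(v)=1+t^s\zeta'+\cdots,
\]
where $\zeta,\zeta'\in\C_\omega$, $r,s\ge1$ and $r+s=k+1$. Up to conjugation and inversion, $c_1=[u,v]$ and $c_2=[u,\mu v\mu^{-1}]$. So (ii) says that $[\zeta,\zeta']=[\zeta,\omega\zeta']=0$. By \eqref{eq:bracket}, both $\bar\zeta\zeta'$ and $\omega\bar\zeta\zeta'$ are then real. As $\omega$ is not real, we conclude that
\begin{equation}\label{eq:dichotomy}
\zeta=0\quad\text{or}\quad\zeta'=0 .
\end{equation}

\subsection{Extending the Taylor series}\label{sec:formal}

\begin{lem}\label{lem:lines}
After possibly exchanging $U_1$ and $U_2$, we have $L_1=\{w=z\}$ and $L_2=\{w=\omega^nz\}$.
\end{lem}

\begin{proof}
Let $\xi$ be a cocycle on $\Gamma_i$, with complex coordinates $(z,w)\in L_i$. By Lemma~\ref{lem:W}(i), the restriction of $(1+t\xi)\sigma_0$ to $G$ factors through $\Pi$. So it defines a representation of $\pi_1(Z_i)$ of order one. Proposition~\ref{prop:positive}(i), together with \eqref{eq:obs} and Lemma~\ref{lem:cup}, shows that $|z|=|w|$. In particular neither $L_i$ is all of $\C^2$. Hence each is a line $\{w=e^{2\theta\qi}z\}$ for some real number $\theta$.

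By Lemma~\ref{lem:bend}, the tangent cocycle of $\sigma^\theta$ has complex coordinates in $L_i$, so we may take $\xi$ to extend it. Then Proposition~\ref{prop:positive}(ii) applies with $k=1$ and $\tilde f=\sigma^\theta$. By \eqref{eq:dichotomy}, either $\xi(v)=0$ or $\xi(u)=0$. By \eqref{eq:uv}, this means that $L_i$ is $\{w=z\}$ or $\{w=\omega^nz\}$. Finally, $L_1\ne L_2$.
\end{proof}

We label the two sides as in Lemma~\ref{lem:lines}.

\begin{prop}\label{prop:formal}
For $i=1,2$, the formal representation $\sigma\circ\phi_i$ of $G$ extends to $\Gamma_i$.
\end{prop}

\begin{proof}
Write $\rho=\sigma\circ\phi_i$. This is a representation of $\Pi$, and on $G_0$ it equals $\sigma^{\theta_i}$. Its tangent cocycle $\xi$ has complex coordinates $(z_0,w_0)$, where $w_0=z_0$ if $i=1$ and $w_0=\omega^nz_0$ if $i=2$. These lie in $L_i$, so $\rho$ extends to $\Gamma_i$ to order one.

Let $k\ge2$, and suppose that $f\colon\Gamma_i\to\G_{k-1}$ extends $\rho$ modulo $t^k$. It suffices to lift $f$ to an extension of $\rho$ modulo $t^{k+1}$.

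The class $o(f)$ restricts to zero on $Y$, because $\rho$ provides a lift there. The map $H^2(\Gamma_i;\g)\to H^2(U_i;\g)$ is injective, so $o(f)=0$ by Lemma~\ref{lem:U}(iii). Choose a lift $f'\colon\Gamma_i\to\G_k$. On $G$ we have
\[
f'\equiv(1+t^k\delta)\rho\pmod{t^{k+1}}
\]
for some cocycle $\delta$. By Lemma~\ref{lem:W}(i), this factors through $\Pi$, so $f'$ extends to $\pi_1(Z_i)$. By changing the lift, we can add to $\delta$ any cocycle whose class lies in $\R\oplus L_i$. We may thus assume that $\delta$ has real coordinate $0$ and complex coordinates $(0,w')$.

Proposition~\ref{prop:positive}(i), together with \eqref{eq:obs} and Lemma~\ref{lem:cup}, gives $\re(\bar w_0w')=0$. Hence $w'=2\qi\varepsilon w_0$ for some $\varepsilon\in\R$, and $\delta$ is cohomologous to the cocycle $\delta_\varepsilon$ of Lemma~\ref{lem:bend}. Changing the lift by a coboundary, we may assume that $\delta=\delta_\varepsilon$. Then
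\[
\tilde f=\sigma^{\theta_i+\varepsilon t^{k-1}}
\]
is a formal lift of the restriction of $f'$ to $G_0$, and Proposition~\ref{prop:positive}(ii) applies.

If $i=1$, then $\rho(v)=1$. So \eqref{eq:uv} gives
\[
\tilde f(u)=1+t(1-\omega^{-n})z_0+\cdots,\qquad\tilde f(v)=1-t^kw'+\cdots .
\]
If $i=2$, then $\rho(u)=1$, and similarly
\[
\tilde f(u)=1-t^k\omega^{-n}w'+\cdots,\qquad\tilde f(v)=1+t(1-\omega^{n})z_0+\cdots .
\]
Since $z_0\neq0$ and $\omega^n\ne1$, in either case \eqref{eq:dichotomy} forces $w'=0$. Thus $\varepsilon=0$ and $\delta=0$, so $f'$ is the required lift.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embedding}}

\begin{proof}
Suppose that $Y=S^3_0(K_p\#J)$ has a locally flat embedding in $X=S^1\times S^3$ which is onto on first homology, and keep the notation above. We check the hypotheses of Lemma~\ref{lem:loop} for the map $G\to\Gamma_i$ and the algebraic loop $\sigma_t\circ\phi_i$.

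At $t=0$ this loop is the abelian representation $\sigma_0$. Any extension of it to $\Gamma_i$ can be glued to the abelian extension over the other side, giving a representation of $\pi_1(X)$. This group is generated by $\mu\in G$, so the extension is unique. In the same way, a cocycle on $\Gamma_i$ which vanishes on $G$ can be glued to the zero cocycle on the other side. The result is a cocycle on $\pi_1(X)$ which vanishes on $\mu$, and so is zero. The third hypothesis is Proposition~\ref{prop:formal}.

Thus $\sigma_t\circ\phi_i$ extends to $\Gamma_i$ for every $t$. At the value $t_0$ of Lemma~\ref{lem:meet}, the two extensions agree on $G$. By van Kampen's theorem they define a non-abelian representation of $\pi_1(X)=\Z$. This contradiction proves the first statement.

For the second, let $M=S^3_0(K_p)$ and $X'=V_1\cup_MV_2$. This is the result of surgery on the 2-knot of Proposition~\ref{prop:section}. So it is a smooth homology $S^1\times S^3$ with fundamental group $Q$, and $H_1(M)\to H_1(X')$ is an isomorphism. Since $Q'$ is perfect, $H_1(X';\Lambda)=0$. Hence the Mayer--Vietoris map
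\[
H_1(M;\Lambda)\to H_1(V_1;\Lambda)\oplus H_1(V_2;\Lambda)
\]
is onto. Both sides are isomorphic to the finitely generated abelian group $A\oplus A$, so it is an isomorphism. As $V_i\simeq E$ has no homology with $\Lambda$ coefficients above degree one, we find that $H_2(X';\Lambda)=0$ and $H_3(X';\Lambda)\cong H_2(M;\Lambda)\cong\Z$.
\end{proof}

\section{Further questions}

Our argument does not settle the corresponding problem for slice knots. The uniqueness hypothesis in Lemma~\ref{lem:loop} was checked using both sides of the embedding. For a single slice disk, a branch of representations might turn back and end at another extension of the abelian one.

\begin{question}
Is there a knot which is $(h)$-solvable for every $h$, but is not topologically slice?
\end{question}

Proposition~\ref{prop:positive} relies on the two sides having trivial intersection forms with coefficients in $\g$. This can fail for cross-sections of unknotted surfaces of positive genus.

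\begin{question}
Is the topological double slice genus unbounded on the intersection of Kim's bi-filtration?
\end{question}

Finally, the candidates proposed by McCoy and McDonald for their question were Seifert fibered spaces \cite{MM}. We do not see a definite cobordism which makes their representations rigid, and so our method leaves them open.

\begin{question}
Let $p_1,p_2,p_3\geq 2$ be pairwise coprime. Does the Seifert fibered space
\[
S^2\left(0;\frac{p_1}{q_1},-\frac{p_1}{q_1},\frac{p_2}{q_2},-\frac{p_2}{q_2},\frac{p_3}{q_3},-\frac{p_3}{q_3}\right)
\]
ever embed in $S^1\times S^3$ with a surjection on first homology?
\end{question}

\end{document}
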